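# The Milstein–Galerkin scheme attains its full order for merely Lipschitz drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruse proved that the Milstein–Galerkin finite element scheme for semilinear parabolic SPDEs has strong error $O(h^{1+r}+k^{(1+r)/2})$, for $0\le r<1$, if the drift has a Lipschitz Fréchet derivative. Later work removed the differentiability by randomizing the scheme. We show that for autonomous equations the original scheme has this rate for every Lipschitz drift, with no nondegeneracy of the noise. We also reach the endpoint rate $O(h^2+k)$, with no logarithmic loss, under a very weak growth condition on the eigenvalues. As a by-product, the classical Milstein scheme for SDEs has strong order one for every Lipschitz drift, without ellipticity.

## 1. Setting and results

### 1.1 The equation and the scheme

Let $H,U$ be real separable Hilbert spaces with norms $\|\cdot\|$ and $|\cdot|$. Let $W$ be a cylindrical Wiener process on $U$ with respect to a normal filtration $(\mathcal F_t)$. A $Q$-Wiener process is covered by taking for $U$ its Cameron–Martin space.

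Let $A$ be self-adjoint and positive definite on $H$ with compact inverse, eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and orthonormal eigenvectors $\chi_j$. For $j>\dim H$ put $\lambda_j=\infty$ and $\chi_j=0$. Write $S(t)=e^{-tA}$, and let $\dot H^s$ be the space with norm $\|x\|_s=\|A^{s/2}x\|$.

The space of Hilbert–Schmidt operators $U\to\dot H^s$ is $\mathcal L_s$, and its norm is also written $\|\cdot\|_s$. For a random element of $\dot H^s$ or $\mathcal L_s$ put $\|\xi\|_{L^q_s}=(\mathbb E\|\xi\|_s^q)^{1/q}$. We omit $s$ when $s=0$.

We consider the mild solution on $[0,T]$ of
$$dX_t=(-AX_t+f(X_t))\,dt+g(X_t)\,dW_t. \tag{1}$$
Fix $r\in[0,1]$ and $p\in[2,\infty)$. We assume that the following hold with a constant $L$.

- **(A1)** $f:H\to\dot H^{r-1}$ satisfies $\|f(x)-f(y)\|_{r-1}\le L\|x-y\|$.
- **(A2)** $g:H\to\mathcal L_0$ satisfies $\|g(x)-g(y)\|\le L\|x-y\|$, and $\|g(x)\|_r\le L(1+\|x\|_r)$ for $x\in\dot H^r$.
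- **(A3)** $g$ is Gâteaux differentiable, and $\rho(y,v):=g(y+v)-g(y)-g'(y)v$ satisfies $\|\rho(y,v)\|\le L\|v\|_r^{1+r}$ for $y\in H$, $v\in\dot H^r$.
- **(A4)** $X_0\in L^{(1+r)p}(\Omega,\mathcal F_0;\dot H^{1+r})$.
- **(A5)** The spaces $V_h\subset\dot H^1$, $0<h\le1$, are finite-dimensional, and their Ritz projectors satisfy $\|\mathcal R_hx-x\|\le Lh^s\|x\|_s$ for $s=1,2$.

By (A2), $g'(y):H\to\mathcal L_0$ has norm at most $L$.

Let $P_h$ be the $H$-orthogonal projector onto $V_h$, extended to $\dot H^{-1}$ by duality. Let $A_h$ be the Galerkin operator, and put $R=(I+kA_h)^{-1}P_h$ and $t_n=nk$. The Milstein–Galerkin scheme of [K1] is $Y_0=P_hX_0$ and
$$Y_{n+1}=R\Big(Y_n+kf(Y_n)+\int_{t_n}^{t_{n+1}}\Gamma_s\,dW_s\Big), \tag{2}$$
where
$$\Gamma_s=g(Y_n)+g'(Y_n)\big[g(Y_n)(W_s-W_{t_n})\big],\qquad t_n<s\le t_{n+1}.$$

### 1.2 Best previously known results

Kruse [K1, Theorem 1.1], sharpening Jentzen and Röckner [JR], proved the $L^p$ error bound $C(h^{1+r}+k^{(1+r)/2})$ for $r<1$. His hypotheses imply (A1)–(A5). They also require that $f$ and $g$ have Lipschitz Fréchet derivatives on $H$, that $g'g$ is Lipschitz, and that $P_h$ is uniformly bounded in $\dot H^1$. The strongest later results known to us are the following.

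*Differentiable drift.* Liu and Qiao [LQ] treat a drift-implicit version with monotone differentiable drift. They reach $h^2+k$ under an additional growth condition on $g$ in $\dot H^{1+\theta}$, $\theta>0$. Kastner and Klioba [KK] prove pathwise uniform temporal rates $\alpha\in(\frac12,1]$ for contraction semigroups, assuming that $f'$ is $(2\alpha-1)$-Hölder on a smoother space.

*Lipschitz drift, randomized schemes.* Kruse and Wu [KW2] obtain the rate of [K1], for $r<1$ and additive noise, by evaluating the drift at an additional random stage. For multiplicative noise, Qi, Wu and Yan [QWY] obtain the mean-square rate $h^{2-\varepsilon}+k^{1-\varepsilon}$ for the drift-randomized Milstein–Galerkin scheme.

*SDEs.* For Lipschitz drift, order one is known for a randomized Milstein scheme [KW1]. For the classical scheme, Gerencsér, Lampl and Ling [GLL] prove order $\frac{1+\alpha}2-\varepsilon$ for bounded $\alpha$-Hölder drift and uniformly elliptic $C^3$ diffusion. In the Lipschitz case this is $1-\varepsilon$. Müller-Gronbach and Yaroslavtseva [MY] prove order one for scalar equations whose Lipschitz drift is piecewise $C^{1,1}$, if the diffusion does not vanish at the break points.

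### 1.3 New results

At the endpoint $r=1$ we use the condition
$$\sum_{j\ge1}\frac1{j\sqrt{\lambda_j}}<\infty. \tag{W}$$
It holds as soon as $\lambda_j\ge c(\log j)^{2+\varepsilon}$. In particular it holds for every operator obeying a Weyl law.

**Theorem 1.** *Assume (A1)–(A5). If $r=1$, assume also that (W) holds or that $f$ has a Hölder continuous Fréchet derivative. Then there is $C$ such that, for all $h\in(0,1]$ and $k\in(0,1\wedge T]$,*
$$\max_{t_n\le T}\|X_{t_n}-Y_n\|_{L^p}\le C\big(h^{1+r}+k^{(1+r)/2}\big).$$
*If $r=1$ and neither extra condition is assumed, the error is at most $C(h^2+k\log(e/k))$.*

Theorem 1 improves on earlier work in three ways.

1. The drift need not be differentiable, although the scheme is not randomized and the noise may be arbitrarily degenerate.
2. The endpoint $r=1$ is included, with no condition on $g$ above $\dot H^1$. In the setting of [QWY], with $X_0$ as in (A4), the non-randomized scheme has error $O(h^2+k)$. The endpoint also holds under the hypotheses of [K1] read with $r=1$.
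3. The Lipschitz condition on $g'g$ and the $\dot H^1$-stability of $P_h$ are removed. Condition (A3) admits nonlinear Nemytskii diffusions (Section 7).

The key is a quadrature estimate. Comparable estimates for non-smooth integrands, such as [AC, BDG, GLL], rely on stationarity or nondegeneracy. Ours needs neither.

**Theorem 2.** *Let $r\in(0,1]$ and assume (A1), (A2), (A4). Let $\varphi$ be a Lipschitz map from $H$ to a separable Hilbert space, and put*
$$q_j=\int_{t_j}^{t_{j+1}}\big(\varphi(X_s)-\varphi(X_{t_j})\big)\,ds.$$
*Then, for $k\le1$ and $t_m<t_n\le T$,*
$$\Big\|\sum_{j=m}^{n-1}q_j\Big\|_{L^p}\le Ck\log(e/k)\,(t_n-t_m)^{1/2}.$$
*The logarithm can be omitted if $r=1$ and either (W) holds or $\varphi$ has a Hölder continuous Fréchet derivative.*

**Corollary 3.** *Let $b:\mathbb R^d\to\mathbb R^d$ be Lipschitz, and let $g:\mathbb R^d\to\mathbb R^{d\times d'}$ have a bounded Lipschitz derivative. Let $dX=b(X)dt+g(X)dW$ with $X_0\in\mathbb R^d$. The classical Milstein scheme*
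$$Y_0=X_0,\qquad Y_{n+1}=Y_n+kb(Y_n)+\int_{t_n}^{t_{n+1}}\Gamma_s\,dW_s$$
*satisfies $\big\|\max_{t_n\le T}\|X_{t_n}-Y_n\|\big\|_{L^p}\le C_pk$ for all $p<\infty$ and $k\le1$.*

As in [K1, Theorem 1.1], the coefficients are autonomous and the iterated integrals are exact. We make no claim about drifts that are rough in time, which the randomized schemes of [KW1, KW2] also cover. We do not know whether the logarithm in the last sentence of Theorem 1 is necessary.

**Method.** By Brownian scaling, a change of the observation time is a small perturbation of the coefficients. This makes $\mathbb E\varphi(X_t)$ Lipschitz in $\sqrt t$, which gives Theorem 2 with the logarithm. To remove the logarithm we bound second differences in time. We rescale only the first half of the time interval, and absorb the resulting displacement by a Cameron–Martin shift on the second half.

These devices have precedents. Coupling diffusions run at different speeds appears in [Ku]. Absorbing a perturbation into the noise goes back to Bismut, and an approximate version is used in [HM]. Lemma 9 is a form of the Peligrad–Utev–Wu inequality [PUW] and of stochastic sewing [Lê], which was applied to quadrature errors in [BDG].

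## 2. Preliminaries

We write $\lesssim$ for an inequality up to a constant that depends only on the data of the statement at hand. Such constants never depend on $h$, $k$, time variables or variable points of $H$ and $U$.

We use the Burkholder–Davis–Gundy (BDG) inequalities in Hilbert space, combined with Minkowski's inequality. For $q\ge2$ and martingale differences $d_j$,
$$\Big\|\int\Phi\,dW\Big\|_{L^q}\lesssim\Big\|\Big(\int\|\Phi\|^2ds\Big)^{1/2}\Big\|_{L^q}\le\Big(\int\|\Phi\|_{L^q}^2ds\Big)^{1/2},\qquad \Big\|\sum_j d_j\Big\|_{L^q}^2\lesssim\sum_j\|d_j\|_{L^q}^2.$$
We also use Gronwall's lemma with kernel $(t-s)^{-1/2}$, in its continuous and discrete forms [K1, Lemma 3.9]. The spectral theorem gives
$$\|S(t)x\|_{s+\gamma}\lesssim t^{-\gamma/2}\|x\|_s\quad(\gamma\ge0),\qquad \|(S(t)-I)x\|\lesssim t^{\gamma/2}\|x\|_\gamma\quad(0\le\gamma\le2).$$

**Finite element estimates.** Put $\eta=h^{1+r}+k^{(1+r)/2}$ and $E(\sigma)=S(\sigma)-R^l$ for $t_{l-1}\le\sigma<t_l$. Under (A5) alone,
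$$\|E(\sigma)x\|\lesssim\eta\|x\|_{r+1},\qquad \|E(\sigma)x\|\lesssim\frac\eta\sigma\|x\|_{r-1},\qquad \Big\|\int_0^tE(\sigma)x\,d\sigma\Big\|\lesssim\eta\|x\|_{r-1}. \tag{3}$$
These are [K1, Lemma 2.8(i),(iii) and Lemma 2.10(i)], proved in [K2, Lemmas 3.12 and 3.13].

For $l\ge1$ we also have
$$\|R^lx\|\lesssim t_l^{(r-1)/2}\|x\|_{r-1},\qquad \|(R^l-R^{l+1})x\|\lesssim k\,t_l^{(r-3)/2}\|x\|_{r-1}. \tag{4}$$
For $r\in\{0,1\}$ these follow from the spectral theorem for $A_h$, the identity $R^l-R^{l+1}=kA_hR^{l+1}$, and the bound $\|A_h^{-1/2}P_hx\|\le\|x\|_{-1}$. Interpolation gives the other values of $r$.

**The solution.** Let $X^\xi$ be the solution with $\mathcal F_0$-measurable initial value $\xi$. Under (A1) and (A2), the standard Picard construction [DZ, K2] gives existence, uniqueness, uniqueness in law and the Markov property. It also gives, for $q\ge2$ and $t\le T$,
$$\|X_t^\xi\|_{L^q}\lesssim1+\|\xi\|_{L^q},\qquad \|X^x_t-X^y_t\|_{L^q}\lesssim\|x-y\|. \tag{5}$$

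**Lemma 4.** *Assume (A1) and (A2). Let $q\ge2$, $0\le s\le t\le T$ and $X=X^\xi$.*

*(a) For $r\le\beta<1+r$, $\ \|X_t\|_{L^q_\beta}\lesssim1+\|\xi\|_{L^q_\beta}$.*

*(b) $\|X_t-X_s\|_{L^q}\lesssim(t-s)^{1/2}(1+\|\xi\|_{L^q_1})$.*

*(c) For $1\le\beta\le1+r$,*
$$\|X_t-X_s-g(X_s)(W_t-W_s)\|_{L^q}\lesssim(t-s)^{\beta/2}\Big(1+\sup_{\tau\le T}\|X_\tau\|_{L^q_\beta}\Big).$$

*Proof.* (a) Let $a_n(t)$ be one plus the $L^q_\beta$ norm of the $n$th Picard iterate, starting from the zero process. Then
$$a_{n+1}(t)\le1+\|\xi\|_{L^q_\beta}+C\int_0^t\frac{a_n(\tau)\,d\tau}{(t-\tau)^{(1+\beta-r)/2}}+C\Big(\int_0^t\frac{a_n(\tau)^2\,d\tau}{(t-\tau)^{\beta-r}}\Big)^{1/2}.$$
Both kernels are integrable. Hence, for large $\gamma$,
$$\sup_te^{-\gamma t}a_{n+1}(t)\le1+\|\xi\|_{L^q_\beta}+\tfrac12\sup_te^{-\gamma t}a_n(t).$$
The iterates are therefore uniformly bounded, and Fatou's lemma gives (a).

(b) Put $\sigma=t-s$. The initial term, and the integrals over $[s,t]$, contribute at most $C\sigma^{1/2}(1+\|\xi\|_{L^q_1})$. For the integrals over $[0,s]$ use (5) and
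$$\|(S(\sigma)-I)S(\tau)x\|\lesssim\tau^{-\gamma/2}\min(1,\sigma/\tau)\|x\|_{-\gamma},$$
with $\gamma=1$ for the drift and $\gamma=0$ for the noise. The claim follows because $\int_0^\infty\tau^{-1/2}\min(1,\sigma/\tau)\,d\tau=4\sigma^{1/2}$ and $\int_0^\infty\min(1,\sigma/\tau)^2d\tau=2\sigma$.

(c) The expression to be estimated equals
$$(S(\sigma)-I)X_s+\int_s^tS(t-\tau)f(X_\tau)\,d\tau+\int_s^t\big[(S(t-\tau)-I)g(X_\tau)+g(X_\tau)-g(X_s)\big]dW_\tau.$$
By (A1), (A2) and (b), the three terms have orders $\sigma^{\beta/2}$, $\sigma^{(1+r)/2}$ and $\sigma^{(1+r)/2}+\sigma$. ∎

## 3. The linear error, including the endpoint

Freezing the integrand at the final time, as in the next proof, comes from [KL, K1]. Step 1 replaces the $\dot H^1$-stability of $P_h$. Step 3 removes the divergence at $r=1$ noted in [K1, Section 5].

**Lemma 5.** *Assume (A1)–(A4) and let $t\le T$. Let $K(\sigma):\dot H^{r-1}\to H$, $0<\sigma<t$, be a piecewise continuous family of operators with integrable norm, uniformly bounded on $H$. Suppose that*
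$$\|K(\sigma)x\|\le\|x\|_{r+1},\qquad\|K(\sigma)x\|\le\sigma^{-1}\|x\|_{r-1},\qquad\Big\|\int_0^tK(\sigma)x\,d\sigma\Big\|\le\|x\|_{r-1}.$$
*Then, with $C$ independent of $K$ and $t$,*
$$\Big\|\int_0^tK(t-s)f(X_s)\,ds\Big\|_{L^p}+\Big\|\int_0^tK(t-s)g(X_s)\,dW_s\Big\|_{L^p}\le C.$$

*Proof. Step 1.* Split $x=\sum_j x_j\chi_j$ according to whether $\lambda_j\le1/\sigma$, and apply the first two hypotheses to the two parts. This gives
$$\|K(\sigma)x\|^2\le2\sum_j\lambda_j^{r+1}\min\big(1,(\lambda_j\sigma)^{-2}\big)x_j^2.$$
Consequently
$$\|K(\sigma)x\|\le\sqrt2\,\sigma^{(\nu-1-r)/2}\|x\|_\nu\quad(|\nu-r|\le1),\qquad \int_0^t\|K(\sigma)x\|^2d\sigma\le4\|x\|_r^2. \tag{6}$$
Summing over an orthonormal basis of $U$ gives the same bounds for Hilbert–Schmidt operators.

*Step 2.* Write $f(X_s)=f(X_t)+(f(X_s)-f(X_t))$. By the hypotheses and Lemma 4(b), the drift integral has norm at most
$$\|f(X_t)\|_{L^p_{r-1}}+C\int_0^t\sigma^{-1}\sigma^{1/2}\,d\sigma\lesssim1.$$
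For the stochastic integral, first apply BDG and then split $g(X_s)$ in the same way inside the square function. By (6), its norm is at most a constant times
$$\|g(X_t)\|_{L^p_r}+\Big(\int_0^tJ(\sigma)^2d\sigma\Big)^{1/2},\qquad J(\sigma)=\big\|K(\sigma)\big(g(X_t)-g(X_{t-\sigma})\big)\big\|_{L^p}.$$
The first term is bounded by Lemma 4(a). By (6) with $\nu=0$ and Lemma 4(b), $J(\sigma)\lesssim\sigma^{-r/2}$. This finishes the proof when $r<1$.

*Step 3.* Let $r=1$. We show that $J(\sigma)\lesssim\sigma^{-1/4}$. Fix $\sigma$. For deterministic $x\in\dot H^1$, linearity and Brownian scaling show that
$$\kappa(x):=\tau^{-1/2}\big\|K(\sigma)g'(x)[g(x)W_\tau]\big\|_{L^p}$$
does not depend on $\tau>0$. We evaluate it at the longer time $\tau=\sigma^{1/2}$.

With $v=g(x)W_\tau$ we have $g'(x)v=[g(x+v)-g(x)]-\rho(x,v)$. By (A2), the bracket has $L^p_1$ norm $\lesssim1+\|x\|_1$. By (A3), $\|\rho(x,v)\|_{L^p}\lesssim\tau(1+\|x\|_1)^2$. Apply (6) with $\nu=1$ to the bracket and with $\nu=0$ to the remainder:
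$$\kappa(x)\lesssim\tau^{-1/2}\big(\sigma^{-1/2}+\sigma^{-1}\tau\big)(1+\|x\|_1)^2=2\sigma^{-3/4}(1+\|x\|_1)^2.$$

Now put $s=t-\sigma$ and $Z=g(X_s)(W_t-W_s)$. Then
$$g(X_t)-g(X_s)=\big[g(X_t)-g(X_s+Z)\big]+\rho(X_s,Z)+g'(X_s)Z.$$
By Lemma 4(a), $X$ is bounded in $L^{2p}_{3/2}$. So the first term is $O(\sigma^{3/4})$ in $L^p$ by Lemma 4(c), and the second is $O(\sigma)$ by (A3). For the third term, condition on $\mathcal F_s$. We obtain
$$J(\sigma)\lesssim\sigma^{-1}(\sigma^{3/4}+\sigma)+\sigma^{1/2}\|\kappa(X_s)\|_{L^p}\lesssim\sigma^{-1/4},$$
which is square integrable. ∎

We use Lemma 5 twice. First take $K(\sigma)=A^{(1+r)/2}S(\sigma)\pi_N$, where $\pi_N$ projects onto the span of $\chi_1,\dots,\chi_N$. The hypotheses follow from the spectral theorem. Letting $N\to\infty$ in the mild formula gives
$$\sup_{t\le T}\|X_t\|_{L^p_{1+r}}<\infty. \tag{7}$$

Second, take $K=E/(C\eta)$, which is admissible by (3). For $n\ge1$ define
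$$\Lambda_n=(S(t_n)-R^n)X_0+\int_0^{t_n}E(t_n-s)f(X_s)\,ds+\int_0^{t_n}E(t_n-s)g(X_s)\,dW_s.$$
The first term is bounded by letting $\sigma\uparrow t_n$ in (3). Hence
$$\|\Lambda_n\|_{L^p}\lesssim\eta. \tag{8}$$

## 4. Time regularity of the transition semigroup

In this section we assume only (A1) and (A2). Let $\varphi$ be as in Theorem 2, and put
$$u_x(t)=\mathcal P_t\varphi(x)=\mathbb E\varphi(X^x_t).$$
For $a\in[\frac12,2]$, let $X^{(a)}$ be the mild solution of
$$dX^{(a)}=a\big(-AX^{(a)}+f(X^{(a)})\big)dt+\sqrt a\,g(X^{(a)})\,dW,\qquad X^{(a)}_0=x.$$
The process $X^x_{at}$ solves this equation with the Wiener process $a^{-1/2}W_{at}$. Hence $X^{(a)}_t$ has the law of $X^x_{at}$. Within this section $X$ denotes $X^x=X^{(1)}$.

**Lemma 6.** *For $t\le T$,*
$$\|X^{(a)}_t-X_t\|_{L^2}\lesssim|a-1|\,t^{1/2}(1+\|x\|_1). \tag{9}$$
*If $r=1$, then also*
$$\|X^{(a)}_t-X_t-(\sqrt a-1)g(x)W_t\|_{L^2}\lesssim|a-1|\,t^{3/4}(1+\|x\|_{3/2}). \tag{10}$$

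*Proof.* Since $|e^{-a\lambda\tau}-e^{-\lambda\tau}|\le|a-1|\lambda\tau e^{-\lambda\tau/2}$, we have
$$\|(S(a\tau)-S(\tau))y\|\lesssim|a-1|\,\tau^{\gamma/2}\|y\|_\gamma,\qquad-1\le\gamma\le2. \tag{11}$$
With $\tau=t-s$, write $X_t^{(a)}-X_t=I_1+I_2+I_3+I_4$, where
$$\begin{aligned}
I_1&=(S(at)-S(t))x,\\
I_2&=\int_0^t\big(aS(a\tau)-S(\tau)\big)f(X_s)\,ds,\\
I_3&=\int_0^t\big(\sqrt aS(a\tau)-S(\tau)\big)g(X_s)\,dW_s,\\
I_4&=a\int_0^tS(a\tau)\big(f(X^{(a)}_s)-f(X_s)\big)ds+\sqrt a\int_0^tS(a\tau)\big(g(X_s^{(a)})-g(X_s)\big)dW_s.
\end{aligned}$$
Use (5), and (11) with $\gamma=1,-1,0$ respectively. Each of $I_1,I_2,I_3$ then has $L^2$ norm $\lesssim|a-1|t^{1/2}(1+\|x\|_1)$. For $d(t)=\|X^{(a)}_t-X_t\|_{L^2}$, the Lipschitz conditions and Cauchy–Schwarz give
$$d(t)^2\lesssim|a-1|^2\,t\,(1+\|x\|_1)^2+\int_0^t(t-s)^{-1/2}d(s)^2ds.$$
The first term on the right is nondecreasing in $t$, so Gronwall's lemma yields (9).

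Now let $r=1$. By (11), $\|I_1\|\lesssim|a-1|t^{3/4}\|x\|_{3/2}$. Since $f$ takes values in $H$, (11) and (9) show that $I_2$ and $I_4$ have $L^2$ norm $\lesssim|a-1|t(1+\|x\|_1)$. Finally, $I_3-(\sqrt a-1)g(x)W_t$ is the stochastic integral of
$$\sqrt a\,(S(a\tau)-S(\tau))g(X_s)+(\sqrt a-1)\big[(S(\tau)-I)g(X_s)+g(X_s)-g(x)\big].$$
By (11) with $\gamma=1$, (A2) and Lemma 4(a),(b), this integrand has $L^2$ norm $\lesssim|a-1|t^{1/2}(1+\|x\|_1)$. This proves (10). ∎

It follows that
$$\|u_x(t')-u_x(t)\|\lesssim(1+\|x\|_1)\big(\sqrt{t'}-\sqrt t\big),\qquad0\le t<t'\le T. \tag{12}$$
Indeed, for $t'\le2t$ use (9) with $a=t'/t$. For $t'>2t$ use Lemma 4(b).

The next lemma says that $\mathcal P_s\varphi$ is approximately smooth in the directions of the noise.

**Lemma 7.** *Let $r=1$, $0<s\le T$ and $F=\mathcal P_s\varphi$. For all $y\in\dot H^1$ and $z\in U$,*
$$\|F(y+g(y)z)+F(y-g(y)z)-2F(y)\|\lesssim(1+\|y\|_1)\big(s^{-1/2}|z|^2+s^{1/2}|z|\big).$$

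*Proof.* Put $\mu=1+\|y\|_1$. By (5), $F$ is Lipschitz uniformly in $s$. This settles the case $|z|^2\ge s$, so assume $|z|^2<s$.

Let $V$ be the mild solution on $[0,s]$ of
$$dV=\big(-AV+f(V)+s^{-1}g(V)z\big)dt+g(V)\,dW,\qquad V_0=y,$$
and put $d(t)=\|V_t-X^y_t\|_{L^2}$. The extra drift contributes at most $Cs^{-1}|z|\int_0^t(\mu+d(\tau))\,d\tau$ to $d(t)$. Cauchy–Schwarz and $|z|^2<s$ therefore give
$$d(t)^2\lesssim\mu^2|z|^2+\int_0^td(\tau)^2d\tau,$$
so $d(t)\lesssim\mu|z|$. Put $\bar V=X^{y+g(y)z}$. By (5) and Lemma 4(b), for $t\le s$,
$$\|V_t-\bar V_t\|_{L^2}\lesssim\mu|z|,\qquad\|V_t-y\|_{L^2}\lesssim\mu s^{1/2}.$$
At the final time,
$$\begin{aligned}
V_s-\bar V_s={}&\frac1s\int_0^sS(s-t)\big[g(V_t)-g(y)+(I-S(t))g(y)\big]z\,dt\\
&+\int_0^sS(s-t)\big(f(V_t)-f(\bar V_t)\big)dt+\int_0^sS(s-t)\big(g(V_t)-g(\bar V_t)\big)dW_t.
\end{aligned}$$
The preceding bounds and $\|g(y)\|_1\lesssim\mu$ give
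$$\|V_s-\bar V_s\|_{L^2}\lesssim\mu s^{1/2}|z|. \tag{13}$$

By Girsanov's theorem and uniqueness in law,
$$\mathbb E\varphi(V_s)=\mathbb E[\varphi(X^y_s)M_z],\qquad M_z=\exp\Big(\frac{\langle z,W_s\rangle}s-\frac{|z|^2}{2s}\Big).$$
The variable $M_z+M_{-z}-2$ has mean zero and variance $4(\cosh(|z|^2/s)-1)\lesssim|z|^4/s^2$.

Apply (13) for $z$ and for $-z$. Up to an error $O(\mu s^{1/2}|z|)$, the second difference in the statement equals
$$\mathbb E\big[(\varphi(X^y_s)-\varphi(y))(M_z+M_{-z}-2)\big].$$
By Cauchy–Schwarz and Lemma 4(b), this has norm $\lesssim\mu s^{1/2}\cdot|z|^2/s$. ∎

**Lemma 8.** *Let $r=1$. Suppose that (W) holds or that $\varphi$ has a Hölder continuous Fréchet derivative. Then there is a nondecreasing $\omega:(0,\infty)\to(0,\infty)$ with $\int_0^1\omega(\delta)\,d\delta/\delta<\infty$ such that, for $0<t\le T$ and $0<\theta\le t/4$,*
$$\|u_x(t+\theta)+u_x(t-\theta)-2u_x(t)\|\lesssim(1+\|x\|_{3/2})^2\,\frac{\theta}{\sqrt t}\,\big(\omega(\theta/t)+\omega(t^{1/4})\big).$$

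*Proof.* Put $\mu=1+\|x\|_{3/2}$ and $\varepsilon=\theta/t$. Let $\Delta$ be the second difference to be estimated.

*Case 1: (W) holds.* Let $s=t/2$, $F=\mathcal P_s\varphi$ and $a_\pm=1\pm2\varepsilon$. Since $a_\pm s+s=t\pm\theta$, the Markov property gives
$$\Delta=\mathbb E\big[F(X^{(a_+)}_s)+F(X_s^{(a_-)})-2F(X_s)\big].$$
Put $B=g(x)$. Since $\sqrt{a_\pm}-1=\pm\varepsilon+O(\varepsilon^2)$, estimate (10) gives
$$\|X^{(a_\pm)}_s-X_s\mp\varepsilon BW_s\|_{L^2}\lesssim\mu\varepsilon\sqrt s\,(\varepsilon+s^{1/4}). \tag{14}$$

Fix an integer $N\ge1$; the constants below do not depend on it. Let $\Pi$ be the orthogonal projector of $U$ onto the span of $B^*\chi_1,\dots,B^*\chi_N$. The range of $B(I-\Pi)$ is orthogonal to $\chi_1,\dots,\chi_N$. Hence, in Hilbert–Schmidt norm,
$$\|B(I-\Pi)\|\le\lambda_{N+1}^{-1/2}\|B\|_1\lesssim\mu\lambda_{N+1}^{-1/2}.$$
The Gaussian vector $z=\varepsilon\Pi W_s$ has dimension at most $N$, so $\|z\|_{L^4}\lesssim\varepsilon\sqrt{Ns}$. Write
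$$\varepsilon BW_s-g(X_s)z=\varepsilon B(I-\Pi)W_s+(g(x)-g(X_s))z.$$
Cauchy–Schwarz and Lemma 4(b) give
$$\mathbb E\|\varepsilon BW_s-g(X_s)z\|\lesssim\mu\varepsilon\sqrt s\,\big(\lambda_{N+1}^{-1/2}+\sqrt{Ns}\big). \tag{15}$$

As $F$ is Lipschitz, we may replace $X_s^{(a_\pm)}$ by $X_s\pm g(X_s)z$ in $\Delta$, at the cost of the right sides of (14) and (15). Lemma 7 holds for every pair $(y,z)$, so it applies pointwise to the random pair $(X_s,z)$. By Hölder's inequality and Lemma 4(a), the expectation of the resulting bound is
$$\lesssim\mu\big(\varepsilon^2N\sqrt s+\varepsilon\sqrt N\,s\big).$$
Altogether, for every $N\ge1$,
$$\|\Delta\|\lesssim\mu\varepsilon\sqrt t\,\big(\lambda_{N+1}^{-1/2}+N(\varepsilon+t^{1/4})\big).$$

Define
$$\omega(\delta)=\inf_{N\ge1}\big(\lambda_{N+1}^{-1/2}+N\delta\big).$$
This function is positive, nondecreasing and concave, hence subadditive. The asserted inequality follows. Moreover $\omega(4^{-i})\le\lambda_{2^i}^{-1/2}+2^{-i}$, which is summable by (W) and Cauchy condensation. This is the integral condition.

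*Case 2: $\varphi'$ is $\alpha$-Hölder, $0<\alpha\le1$.* Put $D_\pm=X_t^{(1\pm\varepsilon)}-X_t$. Taylor's formula at $X_t$ gives
$$\|\Delta\|\lesssim\mathbb E\big[\|D_++D_-\|+\|D_+\|^{1+\alpha}+\|D_-\|^{1+\alpha}\big].$$
We have $\sqrt{1+\varepsilon}+\sqrt{1-\varepsilon}-2=O(\varepsilon^2)$. So (9) and (10) bound the right side by $C\mu^2\varepsilon\sqrt t\,(\varepsilon^\alpha+t^{1/4})$. Take $\omega(\delta)=\delta^\alpha$. ∎

## 5. Proof of Theorem 2

**Lemma 9.** *Let $(\mathcal G_j)$ be a filtration. Let $\zeta_0,\dots,\zeta_{n-1}$ be random elements of a separable Hilbert space, with $\zeta_j$ measurable for $\mathcal G_{j+1}$. Suppose that $\|\zeta_j\|_{L^p}\le b_0$, and that $\|\mathbb E[\zeta_{i+l}\mid\mathcal G_i]\|_{L^p}\le b_l$ whenever $l\ge1$ and $i+l<n$. Then*
$$\Big\|\sum_{j<n}\zeta_j\Big\|_{L^p}\le C_p\sqrt n\sum_{l<n}\frac{b_l}{\sqrt{l+1}}.$$

*Proof.* Extend both sequences by zeros to length $2^d$, where $n\le2^d<2n$. For a dyadic block $I=[i,i+2^\nu)$ put
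$$Z_I=\mathbb E\Big[\sum_{j\in I}\zeta_j\,\Big|\,\mathcal G_i\Big],\qquad\text{so that}\quad\|Z_I\|_{L^p}\le B_\nu:=\sum_{l<2^\nu}b_l.$$
Let $\Sigma_\nu$ be the sum of $Z_I$ over the blocks of length $2^\nu$.

The difference $\sum_j\zeta_j-\Sigma_0$ is a sum of $2^d$ martingale differences, each of norm at most $2B_0$. For $\nu\ge1$,
$$\Sigma_{\nu-1}-\Sigma_\nu=\sum_{|I|=2^\nu}(Z_{I'}+Z_{I''}-Z_I),$$
where $I',I''$ are the halves of $I$. Each summand is measurable at the right end of $I$, has conditional mean zero at the left end, and has norm at most $3B_\nu$. Also $\|\Sigma_d\|_{L^p}\le B_d$. BDG now gives
$$\Big\|\sum_j\zeta_j\Big\|_{L^p}\lesssim\sum_{\nu=0}^d2^{(d-\nu)/2}B_\nu\le2^{d/2}\sum_{l<n}b_l\sum_{\nu:\,2^\nu>l}2^{-\nu/2}.$$
The inner sum is $\lesssim(l+1)^{-1/2}$. ∎

*Proof of Theorem 2.* Let
$$\zeta_j=\int_{t_j}^{t_{j+1}}\varphi(X_s)\,ds-\frac k2\big(\varphi(X_{t_j})+\varphi(X_{t_{j+1}})\big)$$
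be the error of the trapezoidal rule. Then
$$\sum_{j=m}^{n-1}q_j=\sum_{j=m}^{n-1}\zeta_j+\frac k2\big(\varphi(X_{t_n})-\varphi(X_{t_m})\big).$$
By Lemma 4(b), the last term is $O(k(t_n-t_m)^{1/2})$ in $L^p$, and $\|\zeta_j\|_{L^p}\lesssim k^{3/2}$.

By the Markov property, $\mathbb E[\zeta_{i+l}\mid\mathcal F_{t_i}]=T_l(X_{t_i})$, where
$$T_l(x)=\int_{t_l}^{t_{l+1}}u_x(s)\,ds-\frac k2\big(u_x(t_l)+u_x(t_{l+1})\big).$$
By (12),
$$\|T_l(x)\|\lesssim(1+\|x\|_1)\,k^{3/2}(l+1)^{-1/2}. \tag{16}$$
Since $r>0$, Lemma 4(a) bounds $X$ in $L^p_1$. Lemma 9 therefore yields
$$\Big\|\sum_{j=m}^{n-1}\zeta_j\Big\|_{L^p}\lesssim k\,(t_n-t_m)^{1/2}\sum_{1\le l\le T/k}\frac1l. \tag{17}$$
This proves the first assertion.

Now assume the hypotheses of Lemma 8. Put $c=t_l+k/2$ and $\Delta(\theta)=u_x(c+\theta)+u_x(c-\theta)-2u_x(c)$. Then
$$T_l(x)=\int_0^{k/2}\Delta(\theta)\,d\theta-\frac k2\Delta(k/2).$$
For $l\ge2$ we have $k/2\le c/4$, so Lemma 8 gives
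$$\|T_l(x)\|\lesssim(1+\|x\|_{3/2})^2\,k^{3/2}(l+1)^{-1/2}\Big(\omega\big(\tfrac1{l+1}\big)+\omega\big(t_{l+1}^{1/4}\big)\Big).$$
For $l=0,1$ the same bound follows from (16). By Lemma 4(a), $X$ is bounded in $L^{2p}_{3/2}$. So the harmonic sum in (17) can be replaced by
$$\sum_{1\le l\le T/k}\frac{\omega(1/l)+\omega((lk)^{1/4})}{l}\lesssim\omega(1)+\int_0^1\omega(\delta)\frac{d\delta}\delta+\int_0^{2T}\omega(t^{1/4})\frac{dt}t.$$
The right side is finite and independent of $k$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* By induction and linear growth, $Y_n\in L^p$. Put $e_n=X_{t_n}-Y_n$. By (A5) and interpolation, $\|e_0\|_{L^p}\lesssim h^{1+r}$.

Let $q_j$ be as in Theorem 2 with $\varphi=f:H\to\dot H^{r-1}$. Iterate (2) and subtract the result from the mild formula. For $n\ge1$ this gives
$$\begin{aligned}
e_n=\Lambda_n&+\sum_{j<n}R^{n-j}q_j+k\sum_{j<n}R^{n-j}\big(f(X_{t_j})-f(Y_j)\big)\\
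&+\sum_{j<n}R^{n-j}\int_{t_j}^{t_{j+1}}\big(g(X_s)-\Gamma_s\big)dW_s.
\end{aligned} \tag{18}$$

*The quadrature term.* Put $\delta=k\log(e/k)$ if $r=1$ and neither extra condition is assumed. Otherwise put $\delta=k^{(1+r)/2}$. We claim that
$$\Big\|\sum_{j<n}R^{n-j}q_j\Big\|_{L^p}\lesssim\delta. \tag{19}$$
For $r=0$ this follows from (4) and $\|q_j\|_{L^p_{-1}}\lesssim k^{3/2}$.

For $r>0$ put $Q_j=\sum_{i=j}^{n-1}q_i$. Since $k\log(e/k)\lesssim k^{(1+r)/2}$ when $r<1$, Theorem 2 gives $\|Q_j\|_{L^p_{r-1}}\lesssim\delta\,t_{n-j}^{1/2}$ in every case. Summation by parts gives
$$\sum_{j<n}R^{n-j}q_j=R^nQ_0+\sum_{j=1}^{n-1}\big(R^{n-j}-R^{n-j+1}\big)Q_j.$$
By (4), the $L^p$ norm of this expression is
$$\lesssim\delta\Big(t_n^{r/2}+k\sum_{l=1}^{n-1}t_l^{-1+r/2}\Big)\lesssim\delta.$$
This proves (19).

*The diffusion term.* For $t_j<s\le t_{j+1}$ put $Z=g(X_{t_j})(W_s-W_{t_j})$ and $Z'=g(Y_j)(W_s-W_{t_j})$. Expand $g$ at the numerical point $Y_j$ in the exact direction $Z$:
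$$g(X_s)-\Gamma_s=\big[g(X_s)-g(Y_j+Z)\big]+\rho(Y_j,Z)+g'(Y_j)[Z-Z'].$$
We estimate the three terms in $L^p$.

- The first is at most $L\|e_j\|_{L^p}+L\|X_s-X_{t_j}-Z\|_{L^p}$. By Lemma 4(c) and (7), this is $\lesssim\|e_j\|_{L^p}+k^{(1+r)/2}$.
- The second is at most $L\|Z\|_{L^{(1+r)p}_r}^{1+r}$ by (A3). By (A2), (A4) and Lemma 4(a), this is $\lesssim k^{(1+r)/2}$.
- The third is $\lesssim k^{1/2}\|e_j\|_{L^p}$.

Hence
$$\|g(X_s)-\Gamma_s\|_{L^p}\lesssim\|e_j\|_{L^p}+k^{(1+r)/2}. \tag{20}$$
The only properties of $Y_j$ used here are $\mathcal F_{t_j}$-measurability and $p$-integrability.

*Conclusion.* Insert (8), (19) and (20) into (18). For the remaining drift sum use (4) and Cauchy–Schwarz. For the stochastic sum use BDG and the contractivity of $R$ on $H$. We obtain
$$\|e_n\|_{L^p}^2\lesssim(\eta+\delta)^2+k\sum_{j<n}t_{n-j}^{-1/2}\|e_j\|_{L^p}^2.$$
The discrete Gronwall lemma gives $\|e_n\|_{L^p}\lesssim\eta+\delta$. ∎

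*Proof of Corollary 3.* We may assume $p>2$. The SDE is (1) with $H=\mathbb R^d$, $A=I$ and $f(x)=b(x)+x$. Conditions (A1)–(A4) hold with $r=1$, and (W) is trivial.

Take $\varphi=b$ in Theorem 2. A sum of the $q_j$ over a block of duration $\tau$ has $L^p$ norm $\lesssim k\tau^{1/2}$. Each interval $[0,t_n)$ is a disjoint union of dyadic blocks, with at most one block of each duration $\tau=2^\nu k$. There are at most $T/\tau$ dyadic blocks of duration $\tau$ in $[0,T]$. Therefore
$$\Big\|\max_{t_n\le T}\Big\|\sum_{j<n}q_j\Big\|\Big\|_{L^p}\lesssim\sum_{\tau=2^\nu k\le T}(T/\tau)^{1/p}\,k\,\tau^{1/2}\lesssim k.$$
The error satisfies
$$e_n=\sum_{j<n}q_j+k\sum_{j<n}\big(b(X_{t_j})-b(Y_j)\big)+\int_0^{t_n}\big(g(X_s)-\Gamma_s\big)dW_s.$$
Put $a_n=\big\|\max_{j\le n}\|e_j\|\big\|_{L^p}$. The maximal form of BDG and (20) give $a_n^2\lesssim k^2+k\sum_{j<n}a_j^2$. Gronwall's lemma gives $a_n\lesssim k$. ∎

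## 7. Complements

**Nemytskii coefficients.** Let $D\subset\mathbb R^d$, $d\le3$, be a bounded convex polyhedral domain. Let $H=L^2(D)$, and let $A=-\Delta$ with Dirichlet conditions. Take piecewise linear elements on shape-regular meshes, so that (A5) holds. With $U=\ell^2$, set
$$f(x)=b\circ x,\qquad g(x)z=(\gamma\circ x)\sum_jz_j\psi_j.$$
Here $b:\mathbb R\to\mathbb R$ is any Lipschitz function and $\gamma:\mathbb R\to\mathbb R$ has a bounded Lipschitz derivative. The functions $\psi_j\in H^1_0(D)$ satisfy $\sum_j\|\psi_j\|_{W^{1,\infty}}^2<\infty$.

For $r=1$, condition (A1) is immediate, and (A2) follows from the chain and product rules. Dominated convergence shows that $g$ is Gâteaux differentiable. The Sobolev embedding gives
$$\|\rho(y,v)\|\lesssim\|v\|_{L^4(D)}^2\lesssim\|v\|_1^2,$$
which is (A3). Weyl's law gives (W). So for $X_0\in L^{2p}(\Omega,\mathcal F_0;\dot H^2)$ the scheme (2) has error $O(h^2+k)$ in $L^p$. This includes the case of a single driving Brownian motion.

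**The exponents are sharp for the scheme.** Let $\dim H=\infty$, $f=0$, $g=0$ and $V_h=\operatorname{span}\{\chi_i:\lambda_i<h^{-2}\}$. These spaces satisfy (A5). Take $X_0=\lambda_j^{-(1+r)/2}\chi_j$, a unit vector of $\dot H^{1+r}$.

- If $h=\lambda_j^{-1/2}$, then $\|e_0\|=h^{1+r}$.
- If $h<\lambda_j^{-1/2}$ and $k=1/\lambda_j$, then $\|e_1\|=(\frac12-e^{-1})k^{(1+r)/2}$.

The constant in Theorem 1 depends on $X_0$ only through the norm in (A4). Letting $j\to\infty$ shows that neither exponent can be raised in an estimate with this uniformity.

**The two-sided estimate.** Theorem 1.1 of [K1] also says that the error is comparable to the Spijker norm of the residual. The proof of that part [K1, Theorem 4.1] uses no derivative of $f$. It therefore remains valid for Lipschitz $f$ under the hypotheses of [K1] on $g$, and Theorem 1 then bounds the residual at the same rate as the error.

## References

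[AC] R. Altmeyer, J. Chorowski, *Estimation error for occupation time functionals of stationary Markov processes*, arXiv:1610.05225.

[BDG] O. Butkovsky, K. Dareiotis, M. Gerencsér, *Approximation of SDEs: a stochastic sewing approach*, Probab. Theory Related Fields 181 (2021).

[DZ] G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.

[GLL] M. Gerencsér, G. Lampl, C. Ling, *The Milstein scheme for singular SDEs with Hölder continuous drift*, arXiv:2305.16004.

[HM] M. Hairer, J. C. Mattingly, *Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing*, Ann. of Math. 164 (2006).

[JR] A. Jentzen, M. Röckner, *A Milstein scheme for SPDEs*, Found. Comput. Math. 15 (2015), 313–362.

[K1] R. Kruse, *Consistency and stability of a Milstein–Galerkin finite element scheme for semilinear SPDE*, Stoch. Partial Differ. Equ. Anal. Comput. 2 (2014). Numbering follows the arXiv version; the drift there has the opposite sign.

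[K2] R. Kruse, *Strong and Weak Approximation of Semilinear Stochastic Evolution Equations*, Lecture Notes in Math. 2093, Springer, 2014.

[KK] F. Kastner, K. Klioba, *Milstein-type schemes for hyperbolic SPDEs*, arXiv:2512.19647.

[KL] R. Kruse, S. Larsson, *Optimal regularity for semilinear stochastic partial differential equations with multiplicative noise*, arXiv:1109.6487.

[Ku] K. Kuwada, *Space-time Wasserstein controls and Bakry–Ledoux type gradient estimates*, Calc. Var. Partial Differential Equations 54 (2015).

[KW1] R. Kruse, Y. Wu, *A randomized Milstein method for stochastic differential equations with non-differentiable drift coefficients*, arXiv:1706.09964.

[KW2] R. Kruse, Y. Wu, *A randomized and fully discrete Galerkin finite element method for semilinear stochastic evolution equations*, Math. Comp. 88 (2019), 2793–2825.

[Lê] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).

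[LQ] Z. Liu, Z. Qiao, *Strong approximation of monotone stochastic partial differential equations driven by multiplicative noise*, arXiv:1811.05392.

[MY] T. Müller-Gronbach, L. Yaroslavtseva, *A strong order 3/4 method for SDEs with discontinuous drift coefficient*, arXiv:1904.09178.

[PUW] M. Peligrad, S. Utev, W. B. Wu, *A maximal $L_p$-inequality for stationary sequences and its applications*, Proc. Amer. Math. Soc. 135 (2007).

[QWY] X. Qi, Y. Wu, Y. Yan, *A drift-randomized Milstein–Galerkin finite element method for semilinear stochastic evolution equations*, arXiv:2602.11109 (2026).
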